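\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Op}{\mathscr{L}}
\newcommand{\PSLR}{\mathrm{PSL}_{2}(\mathbb{R})}
\newcommand{\Isom}{\mathrm{Isom}}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{K\"{a}hler groups, real hyperbolic spaces\\ and conjugate harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delzant and Py proved that a minimal non-elementary action of a K\"{a}hler group on a real hyperbolic space, of finite or infinite dimension, comes either from a fibration onto a hyperbolic $2$-orbifold or from a continuous action of $\PSLR$. We give a short proof of this theorem. The equivariant harmonic map, taken together with its conjugate, has a pseudoholomorphic curve as its image, and the Riemann surface that one needs is the space of germs of this curve.
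\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{K\"{a}hler groups acting on real hyperbolic spaces}

The subject of this note is the classification of isometric actions of K\"{a}hler groups on real hyperbolic spaces. General references on K\"{a}hler groups are \cite{abckt,py}. We fix a connected compact K\"{a}hler manifold $(X,\omega)$ of dimension $n$, with universal cover $\widetilde{X}$ and fundamental group $\Gamma$, and we identify $\PSLR$ with the automorphism group of the unit disc $\D$.

Using the work of Sampson \cite{sampson}, Carlson and Toledo \cite{ct} showed that a homomorphism from $\Gamma$ onto a cocompact real hyperbolic lattice, in dimension at least $3$, is induced by a map from $X$ to a curve. Delzant and Py \cite{dp} removed both the discreteness of the image and the finiteness of the dimension. Two definitions are needed to state their result.

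\begin{defi} Let $\Lambda\subset\PSLR$ be discrete and cocompact. A fibration of $X$ onto the hyperbolic $2$-orbifold $\D/\Lambda$ is a surjection $p : X\to \D/\Lambda$ which has connected fibers and admits a holomorphic lift $\widetilde{X}\to\D$. The lift is equivariant for a homomorphism $p_{\ast} : \Gamma\to\Lambda$. A representation of $\Gamma$ factors through $p$ if it is the composition of $p_{\ast}$ with a representation of $\Lambda$.
\end{defi}

Let $\Hil$ be a real separable Hilbert space, of finite or infinite dimension, with norm $\|\cdot\|$ and Hilbert basis $(e_{j})_{j\ge 0}$. We set
$$\langle v,w\rangle=-v_{0}w_{0}+\sum_{j\ge 1}v_{j}w_{j},\qquad \HH=\{v\in\Hil : \langle v,v\rangle=-1,\ v_{0}>0\}.$$
The form $\langle\cdot,\cdot\rangle$ is positive definite on each tangent space $v^{\perp}$ of $\HH$. This makes $\HH$ a complete ${\rm CAT}(-1)$ space, the {\it real hyperbolic space}, with distance given by $\cosh d(v,w)=-\langle v,w\rangle$. Its closed totally geodesic subspaces are its nonempty intersections with closed linear subspaces. Its isometries are the invertible bounded operators $T$ which preserve $\langle\cdot,\cdot\rangle$ and $\HH$; see \cite{bim}. Such a $T$ is the product of a transvection and an orthogonal operator, so that
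\begin{equation}\label{norm}
\|T\|=\exp d(e_{0},Te_{0}).
\end{equation}
The group $\Isom(\HH)$ carries the topology of pointwise convergence.

\begin{defi} An isometric action on $\HH$ is non-elementary if it leaves invariant no geodesic and no point of $\HH\cup\partial\HH$. It is minimal if $\HH$ is its only invariant closed totally geodesic subspace.
\end{defi}

A non-elementary group has unbounded orbits and, by ping-pong, contains a nonabelian free group; see \cite[\S 3]{ccmt}. In particular it is not virtually solvable. Our aim is to give a simple proof of the main theorem of \cite{dp}:

\begin{main}[Delzant--Py]\label{thm} Every minimal non-elementary representation $\rho : \Gamma\to\Isom(\HH)$ has at least one of the following properties.
\begin{enumerate}
\item It factors through a fibration of $X$ onto a hyperbolic $2$-orbifold.
\item There are a homomorphism $\theta : \Gamma\to\PSLR$ with dense image and a continuous homomorphism $\Psi : \PSLR\to\Isom(\HH)$ such that $\rho=\Psi\circ\theta$.
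\end{enumerate}
\end{main}

In finite dimension, a nontrivial continuous action of $\PSLR$ leaves a totally geodesic plane invariant, by the theorem of Karpelevich and Mostow \cite{mostow}. Since Zariski dense representations are minimal and non-elementary, one deduces as in \cite{dp}:

\begin{cor} Suppose that $3\le\dim\HH<\infty$. Then every Zariski dense representation $\Gamma\to\Isom(\HH)$, discrete or not, has the first property of Theorem~\ref{thm}.
\end{cor}

\subsection{About the proof}

We keep the plan of \cite{dp}. One takes the equivariant harmonic map $f : \widetilde{X}\to\HH$ of Korevaar and Schoen, factors it through a Riemann surface, and asks whether the resulting subgroup of $\PSLR$ is discrete. The last step is short, and we take it from Delzant and Py, who were inspired by \cite{gs}.

The difficulty lies in the factorization. A harmonic map from a surface can fold, or crush a curve to a point, even where its differential is nonzero: the maps $(x,y)\mapsto(x,x^{2}-y^{2})$ and $(x,y)\mapsto(y,xy)$ are examples. So the Riemann surface cannot be read off from the image of $f$. The usual remedy is to use the real analyticity of $f$ and to look for a complex analytic equivalence relation inside the set $\{f(x)=f(y)\}$; see \cite{ct,mok,kokarev}. In \cite{dp} this requires a Koszul--Malgrange theorem for Hilbert bundles, the extension of a singular foliation, a theorem of Diederich and Mazzilli \cite{dm} to show that the relation is closed, a study of the relation near the diagonal, and a Dirichlet problem at the critical values.

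We add coordinates to $f$ instead. The operator-valued $1$-form $f\times d^{c}f$, where $\times$ denotes the exterior product of vectors, turns out to be closed. We call its primitive $g$ the {\it conjugate} of $f$. The pair $F=(f,g)$ satisfies a Cauchy--Riemann equation, just as a harmonic function and its conjugate do. It therefore has no folds: its rank is exactly $2$ wherever $df\neq 0$. The germs of its image form a Riemann surface on which $\Gamma$ acts. One lemma in one complex variable, Carleman's similarity principle, shows that this surface is Hausdorff. The same lemma shows that the zeros of $df$ are sparse enough to be dealt with by Picard's theorem. Neither real analyticity nor any of the tools just listed is used.

The preliminaries also become shorter when $f$ is viewed as a map to $\Hil$. All its coordinates solve one scalar linear equation, so that its smoothness does not need the vector-valued singular integrals of \cite{dp}. Sampson's theorem follows from Stokes' formula without any curvature computation.

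The individual ingredients are classical. The form $f\times df$ is the Noether current of the harmonic map, and its conservation law is a standard tool on surfaces \cite{helein}. The construction of a quotient surface from germs and unique continuation goes back to Weierstrass. It was used for branched immersions by Gulliver, Osserman and Royden \cite{gor}, and a similar argument factors a pseudoholomorphic curve through a simple one \cite[Chapter 2]{ms}. What seems to be new is the use of the conjugate to bring the factorization problem within reach of this construction. Apart from the facts on $\HH$ recalled above and textbook results (scalar elliptic estimates, uniformization, Stein factorization), the only theorem that we quote in the proof is that of Korevaar and Schoen.

Section~\ref{section-harmonic} establishes the properties of $f$ that we need, and Section~\ref{section-factor} proves Theorem~\ref{thm}. For completeness, Section~\ref{section-lemmas} gives the short proofs of the two lemmas in one variable.

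\section{Preliminaries on the harmonic map}\label{section-harmonic}

From now on $\rho$ is minimal and non-elementary.

\subsection{Existence and smoothness}

Korevaar and Schoen proved the following (\cite[Theorem 2.3.1]{ks2} and \cite[Theorem 2.4.6]{ks1}). {\it Let $M$ be a closed Riemannian manifold whose fundamental group acts isometrically on a complete ${\rm CAT}(-1)$ space $Y$, fixing no point at infinity. Then the energy attains its minimum among equivariant maps $\widetilde{M}\to Y$, and the minimizer is Lipschitz.}

Let $f : \widetilde{X}\to\HH$ be such a minimizer for $\rho$. A Lipschitz map to $\HH$ is locally Lipschitz as a map to $\Hil$, hence differentiable almost everywhere. Up to a constant factor, its energy is the usual integral $\int_{X}|df|^{2}$, where $|df|^{2}$ is the trace of $\langle df,df\rangle$. We denote by $\Delta={\rm div}\,{\rm grad}$ the Laplacian of $\widetilde{X}$.

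\begin{prop}\label{smooth} The map $f : \widetilde{X}\to\Hil$ is smooth, and $\Delta f=|df|^{2}f$.
\end{prop}
{\it Proof.} Let $v\in\Hil$, put $a=\langle f,v\rangle$, and let $\chi$ be a smooth function supported in a small ball $B$. Project $f+\varepsilon\chi v$ radially to $\HH$ and extend this variation equivariantly. On $B$, its derivative at $\varepsilon=0$ is $\chi(v+af)$. Since $\langle f,df\rangle=0$, the vanishing of the first variation reads
$$\int_{B}\left(\nabla a\cdot\nabla\chi+|df|^{2}a\chi\right)=0.$$
Thus all the coordinates $f_{j}$ of $f$ are weak solutions of the same scalar linear equation $\Delta a=|df|^{2}a$, whose coefficient $|df|^{2}$ is bounded. For each ball $B'\Subset B$, the interior estimates \cite[Chapter 8]{gt} give
\begin{equation}\label{est}
\|f_{j}\|_{C^{k,1/2}(B')}\le C\|f_{j}\|_{L^{2}(B)}
\end{equation}
for $k=1$, with $C$ independent of $j$. The right-hand sides are square summable and the $e_{j}$ are orthonormal. Hence, whenever (\ref{est}) holds for some $k$, the series $\sum f_{j}e_{j}$ converges in $C^{k,1/2}(B',\Hil)$. Then $|df|^{2}$ is locally $C^{k-1,1/2}$, and the Schauder estimates \cite[Chapter 6]{gt} give (\ref{est}) for $k+1$. We conclude by induction.\hfill$\Box$

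\subsection{The Bochner--Siu--Sampson formula on the hyperboloid}

We write $d^{c}a=-da\circ i$, so that $dd^{c}=2i\partial\overline{\partial}$. We multiply $\Hil$-valued forms by means of $\langle\cdot,\cdot\rangle$, which we extend complex bilinearly when necessary. The real $(1,1)$-form $h=\langle df\wedge d^{c}f\rangle$ satisfies
$$h(\xi,i\xi)=\langle df(\xi),df(\xi)\rangle+\langle df(i\xi),df(i\xi)\rangle .$$
It is thus semipositive, with kernel $\ker h=\{\xi : df(\xi)=df(i\xi)=0\}$. The next proposition is Sampson's theorem \cite{sampson}, and its proof is a form of Siu's argument \cite{siu}.

\begin{prop}\label{bochner} We have $dd^{c}f=hf$, and $\ker h$ has complex codimension at most $1$ at every point.
\end{prop}
{\it Proof.} Put $A=dd^{c}f-hf$. Differentiating $\langle f,d^{c}f\rangle=0$ gives $\langle f,dd^{c}f\rangle=-h$. Hence $A$ takes its values in the positive definite space $f^{\perp}$. As $\omega$ is K\"{a}hler, Proposition~\ref{smooth} says that $A$ has trace zero. This settles the case $n=1$.

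If $n\ge 2$, the form $\langle d^{c}f\wedge dd^{c}f\rangle$ descends to $X$, and its differential is $\langle dd^{c}f\wedge dd^{c}f\rangle=\langle A\wedge A\rangle-h\wedge h$. By Stokes' formula,
$$\int_{X}\langle A\wedge A\rangle\wedge\omega^{n-2}=\int_{X}h\wedge h\wedge\omega^{n-2}.$$
Now a real $(1,1)$-form $\beta$ with eigenvalues $\lambda_{j}$ relative to $\omega$ satisfies
$$n(n-1)\,\beta\wedge\beta\wedge\omega^{n-2}=\Big(\big(\sum\lambda_{j}\big)^{2}-\sum\lambda_{j}^{2}\Big)\omega^{n}.$$
At a point $x$, apply this to $h$ and to the components of $A$ in an orthonormal basis of $f(x)^{\perp}$. The integrand on the left is nonpositive, and is zero only if $A=0$. The integrand on the right is nonnegative, and is zero only if $h$ has at most one nonzero eigenvalue. Both must vanish identically.\hfill$\Box$

\subsection{The zeros of the differential}

The following form of Carleman's similarity principle is proved in Section~\ref{section-lemmas}.

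\begin{lemma}\label{carleman} Let $\alpha$ be a smooth map from a connected open subset of $\C$ to a complex Hilbert space. If $\|\alpha_{\overline{z}}\|\le C\|\alpha\|$ locally, then either $\alpha$ vanishes identically or its zeros are isolated.
\end{lemma}

Let $\Omega\subset\widetilde{X}$ be the $\Gamma$-invariant open set where $df\neq 0$. It is nonempty because $\rho$ has no fixed point. By minimality, {\it $f(\Omega)$ spans a dense subspace of $\Hil$}. An isometry is therefore determined by its restriction to $f(\Omega)$.

\begin{prop}\label{zeros} A holomorphic disc in $\widetilde{X}$ which meets $\Omega$ is contained in $\Omega$ except for isolated points. The set $\Omega$ is dense and connected.
\end{prop}
{\it Proof.} In holomorphic coordinates, Proposition~\ref{bochner} reads $f_{z_{j}\overline{z}_{k}}=\langle f_{z_{j}},f_{\overline{z}_{k}}\rangle f$. So Lemma~\ref{carleman} applies to $\alpha=(f_{z_{1}},\ldots,f_{z_{n}})$ along any holomorphic disc, which gives the first assertion. Let $B$ be a coordinate ball containing a point $x\in\Omega$. Slicing $B$ by the complex lines through $x$, we see that $B\cap\Omega$ is connected and dense in $B$. The second assertion follows, since any two points of $\widetilde{X}$ are joined by a chain of coordinate balls.\hfill$\Box$

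\section{Factorization of the action}\label{section-factor}

\subsection{The conjugate map}

Let $\Op$ be the Banach space of bounded operators on $\Hil$. For $y,\eta\in\Hil$, we define $y\times\eta\in\Op$ by
$$(y\times\eta)v=\langle y,v\rangle\eta-\langle\eta,v\rangle y.$$

\begin{lemma} The $\Op$-valued $1$-form $\nu=f\times d^{c}f$ is closed.
\end{lemma}
{\it Proof.} Let $v,w\in\Hil$, and put $a=\langle f,v\rangle$ and $b=\langle f,w\rangle$. Then
\begin{equation}\label{coeff}
\langle\nu v,w\rangle=a\,d^{c}b-b\,d^{c}a.
\end{equation}
Since $dd^{c}a=ha$ and $dd^{c}b=hb$, the differential of this form is $da\wedge d^{c}b-db\wedge d^{c}a$. At each point $x$, the forms $da$ and $db$ factor through $T_{x}\widetilde{X}/\ker h$, which is zero or a complex line. On a complex line, $da\wedge d^{c}b$ is the scalar product of $da$ and $db$ times the area form, so it is symmetric in $a$ and $b$.\hfill$\Box$

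\medskip
As $\widetilde{X}$ is simply connected, $\nu=dg$ for a smooth map $g : \widetilde{X}\to\Op$. We set
$$F=(f,g) : \widetilde{X}\to E:=\Hil\times\Op.$$
For $\gamma\in\Gamma$ we have $\gamma^{\ast}\nu=\rho(\gamma)\nu\rho(\gamma)^{-1}$, so $g\circ\gamma$ and $\rho(\gamma)g\rho(\gamma)^{-1}$ differ by a constant. Hence there is an affine homeomorphism $L_{\gamma}$ of $E$ such that
\begin{equation}\label{equiv}
F\circ\gamma=L_{\gamma}\circ F.
\end{equation}
Next, the definition of $\nu$ and the relations $\langle f,f\rangle=-1$ and $\langle f,df\rangle=0$ give $df(i\xi)=dg(\xi)f$ and $dg(i\xi)=f\times df(\xi)$. This is a Cauchy--Riemann equation:
\begin{equation}\label{cr}
dF_{x}(i\xi)=J_{F(x)}\,dF_{x}(\xi),\qquad\mbox{where}\quad J_{(y,\beta)}(\dot{y},\dot{\beta})=(\dot{\beta}y,\ y\times\dot{y}).
\end{equation}
The same two identities show that $\ker dF=\ker h$. By Proposition~\ref{bochner}, {\it $F$ has constant real rank $2$ on $\Omega$}.

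\subsection{The Riemann surface of germs}

Every $x\in\Omega$ has an open neighborhood $N\subset\Omega$ which $F$ maps submersively onto an embedded surface $S\subset E$. This is the constant rank theorem: if $\ell : E\to\R^{2}$ is bounded, linear and injective on the image of $dF_{x}$, then near $x$ the map $F$ is a function of the submersion $\ell\circ F$. We call such a surface $S$ a {\it sheet}. By (\ref{cr}), $J$ restricts to a complex structure on $S$, for which $F : N\to S$ is holomorphic. Small holomorphic discs in $N$ transverse to $\ker h$ provide holomorphic charts of $S$.

Since $F : N\to S$ is open, the germ of the set $S$ at the point $F(x)$ does not depend on $N$. We denote this germ by $\phi_{0}(x)$, and we put $\Sigma_{0}=\phi_{0}(\Omega)$. Each sheet injects into $\Sigma_{0}$, by sending a point to the germ of the sheet at that point. We take these injections as charts. The set of points where two sheets have the same germ is open in both, and the transition map is the identity of this set, which preserves $J$. The only thing left to check is the following.

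\begin{prop}\label{hausdorff} The space $\Sigma_{0}$ is Hausdorff.
\end{prop}
{\it Proof.} Suppose that $\phi_{0}(x)$ and $\phi_{0}(x')$ have no disjoint neighborhoods, and represent them by sheets $S$ and $S'$. Then $S$ and $S'$ have the same germ at each point of a sequence $(p_{k})$ which converges both to $F(x)$ and to $F(x')$. So $F(x)=F(x')=:p$, and by continuity $T_{p}S=T_{p}S'$. We must show that $S=S'$ near $p$.

We first choose common coordinates. Let $v=f(x)$ and let $w$ be a nonzero vector in the image of $df_{x}$. Consider the following functions of $(y,\beta)\in\HH\times\Op$:
$$a=\langle y,v\rangle\le-1,\qquad s=\langle y,w\rangle/a,\qquad t=\langle\beta v,w\rangle.$$
By (\ref{coeff}), on every sheet we have
$$dt=a^{2}d^{c}s,\qquad\mbox{and hence}\qquad d^{c}t=-a^{2}ds.$$
Our choice of $v$ and $w$ ensures that $ds\neq0$ on $T_{p}S$. Therefore $ds\wedge dt=a^{2}ds\wedge d^{c}s$ is nonzero on this plane. After shrinking $S$ and $S'$, we may assume that $(s,t)$ maps both diffeomorphically onto the same disc $V\subset\R^{2}$, and that $S$ has a holomorphic coordinate $z$. Let $(U,G)$ and $(U',G') : V\to\HH\times\Op$ be the inverse maps. They agree on a nonempty open set, because of the points $p_{k}$.

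On $S$ we have
\begin{equation}\label{dc}
d^{c}U=a^{-2}U_{s}\,dt-a^{2}U_{t}\,ds,\qquad dG=U\times d^{c}U,\qquad a=\langle U,v\rangle.
\end{equation}
So the equation $dd^{c}U=\langle dU\wedge d^{c}U\rangle U$, which comes from Proposition~\ref{bochner}, becomes
\begin{equation}\label{pde}
(a^{-2}U_{s})_{s}+(a^{2}U_{t})_{t}=\left(a^{-2}\langle U_{s},U_{s}\rangle+a^{2}\langle U_{t},U_{t}\rangle\right)U.
\end{equation}
The maps $U'$ and $G'$ satisfy the same equations, with $a'=\langle U',v\rangle$ in place of $a$. Put $\delta=U-U'$. Since $a-a'=\langle\delta,v\rangle$, subtracting the two equations (\ref{pde}) gives, locally on $V$,
$$\|(a^{-2}\delta_{s})_{s}+(a^{2}\delta_{t})_{t}\|\le C(\|\delta\|+\|d\delta\|).$$
The vector on the left is the coefficient of $ds\wedge dt$ in $dd^{c}\delta$, computed for the complex structure of $S$. As $\delta$ is real, $\|\delta_{\overline{z}}\|=\|\delta_{z}\|$, and we obtain $\|\delta_{z\overline{z}}\|\le C'(\|\delta\|+\|\delta_{z}\|)$ locally. Lemma~\ref{carleman} thus applies to $\alpha=(\delta,\delta_{z})$, which vanishes on an open set. Hence $U=U'$ on $V$. Then (\ref{dc}) gives $dG=dG'$, so $G=G'$ and $S=S'$.\hfill$\Box$

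\medskip
Thus $\Sigma_{0}$ is a Riemann surface and $\phi_{0} : \Omega\to\Sigma_{0}$ is a surjective holomorphic submersion. In particular $\Sigma_{0}$ is connected. By (\ref{equiv}), $\phi_{0}(\gamma x)$ is the image of the germ $\phi_{0}(x)$ under $L_{\gamma}$. So the action of $\Gamma$ on $\Omega$ descends to a holomorphic action on $\Sigma_{0}$. Finally, $f=u_{0}\circ\phi_{0}$ on $\Omega$, where $u_{0} : \Sigma_{0}\to\HH$ is the continuous map which sends a germ at $(y,\beta)$ to $y$.

\subsection{A map to the unit disc}

Let $R$ be a {\it hyperbolic} Riemann surface, that is, one covered by $\D$. Adding a point at each of its cusps produces a Riemann surface $\widehat{R}$; see \cite[Chapter 1]{shimura}. The added points form a closed discrete set, and every automorphism of $R$ extends to $\widehat{R}$. We need Ohtsuka's version of Picard's theorem (see \cite{royden}), whose proof is recalled in Section~\ref{section-lemmas}.

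\begin{lemma}\label{picard} Every holomorphic map $\D-\{0\}\to R$ extends to a holomorphic map $\D\to\widehat{R}$.
\end{lemma}

\begin{prop}\label{factor} There are a homomorphism $\theta : \Gamma\to\PSLR$, a nonconstant $\theta$-equivariant holomorphic map $\phi : \widetilde{X}\to\D$, and a continuous map $u : \phi(\Omega)\to\HH$ such that $f=u\circ\phi$ on $\Omega$.
\end{prop}
{\it Proof.} If $\gamma$ acts trivially on $\Sigma_{0}$, then $\rho(\gamma)$ fixes $f(\Omega)$ pointwise and is the identity. So the image of $\Gamma$ in ${\rm Aut}(\Sigma_{0})$ surjects onto $\rho(\Gamma)$ and is not virtually solvable. Hence $\Sigma_{0}$ is not $\C$, $\C^{\ast}$ or a torus. It is not a sphere, because the invariant set $u_{0}(\Sigma_{0})$ is unbounded. It is therefore hyperbolic, and we put $\Sigma=\widehat{\Sigma}_{0}$. For the same reason as before, $\Sigma$ is not $\C$, $\C^{\ast}$ or a torus. If it were a sphere, $\Gamma$ would preserve the finite nonempty set $\Sigma-\Sigma_{0}$, and its image would again be virtually solvable. So there is a holomorphic covering $q : \D\to\Sigma$.

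We now extend $\phi_{0}$ near an arbitrary point $x\in\widetilde{X}$. By Proposition~\ref{zeros}, some complex line through $x$ in a chart contains a punctured disc centered at $x$ which lies in $\Omega$. We can thus choose coordinates $(z,\tau)\in\D\times B$ centered at $x$, where $B$ is a ball of $\C^{n-1}$, such that $\Omega$ contains
$$W=\{1/2<|z|<1\}\times B.$$
By Proposition~\ref{zeros} and Lemma~\ref{picard}, each map $\phi_{0}(\cdot,\tau)$ extends to a holomorphic map $\D\to\Sigma$. In particular $\phi_{0} : W\to\Sigma$ is trivial on the fundamental group, so it lifts through $q$ to a holomorphic function $\psi : W\to\D$. For each $\tau$, the function $\psi(\cdot,\tau)$ extends to $\D$ as a lift of the extension of $\phi_{0}(\cdot,\tau)$. Cauchy's formula on the circle $|z|=3/4$ shows that the extended function $\psi$ is holomorphic in $(z,\tau)$. Then $q\circ\psi$ is a holomorphic extension of $\phi_{0}$ to $\D\times B$.

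As $\Omega$ is dense, these local extensions define an equivariant holomorphic map $\widetilde{X}\to\Sigma$. Let $\phi : \widetilde{X}\to\D$ be a lift of it. The automorphism of $\Sigma$ induced by $\gamma\in\Gamma$ has a unique lift $\theta(\gamma)\in\PSLR$ such that $\phi\circ\gamma=\theta(\gamma)\circ\phi$, and $\theta$ is a homomorphism by uniqueness. We take $u=u_{0}\circ q$.\hfill$\Box$

\subsection{Conclusion of the proof of Theorem~\ref{thm}}

Here we follow \cite[\S 4.2]{dp}. Put $\Lambda=\theta(\Gamma)$ and $K=\ker\theta$. On the nonempty $\Lambda$-invariant open set $\phi(\Omega)$ we have
\begin{equation}\label{u}
u\circ\theta(\gamma)=\rho(\gamma)\circ u\qquad(\gamma\in\Gamma).
\end{equation}
Since the image of $u$ is $f(\Omega)$, it follows that $K\subset\ker\rho$. In particular $\Lambda$ is not solvable.

\medskip
{\it Suppose that $\Lambda$ is discrete.} It acts cocompactly on $\widetilde{X}/K$ and properly on $\D$, so the map $\widetilde{X}/K\to\D$ induced by $\phi$ is proper. Let
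$$\widetilde{X}/K\to Y\to\D$$
be its Stein factorization. Here $Y$ is a Riemann surface, the first map is surjective with connected fibers, and the second is finite. The group $\Lambda$ acts on $Y$ and both maps are equivariant, so this action is faithful and proper. Since $Y$ carries a nonconstant bounded holomorphic function, its universal cover $\widetilde{Y}$ is a disc. The lifts to $\widetilde{Y}$ of the elements of $\Lambda$ form a discrete group $\Lambda'$, with $\widetilde{Y}/\Lambda'=Y/\Lambda$.

The induced map $p : X\to\widetilde{Y}/\Lambda'$ is surjective, so $\Lambda'$ is cocompact. Its fibers are images of fibers of $\widetilde{X}/K\to Y$, so they are connected. It lifts to a holomorphic map $\widetilde{X}\to\widetilde{Y}$. Thus $p$ is a fibration onto a hyperbolic $2$-orbifold. The composition of $p_{\ast}$ with the projection $\Lambda'\to\Lambda$ is $\theta$. As $K\subset\ker\rho$, the representation $\rho$ factors through $p$.

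\medskip
{\it Suppose that $\Lambda$ is not discrete.} The Lie algebra of its closure is nonzero and normalized by $\Lambda$. A proper nonzero subalgebra of $\mathfrak{sl}_{2}(\R)$ has a solvable normalizer in $\PSLR$, so $\Lambda$ is dense. Every orbit of $\Lambda$ in $\D$ then meets $\phi(\Omega)$, and hence $\phi(\Omega)=\D$.

Let $H$ be the set of those $\sigma\in\PSLR$ for which some isometry $\Psi(\sigma)$ of $\HH$ satisfies $\Psi(\sigma)\circ u=u\circ\sigma$. Such an isometry is unique. So $H$ is a subgroup and $\Psi$ is a homomorphism. By (\ref{u}), $H$ contains $\Lambda$ and $\rho=\Psi\circ\theta$.

Let $(\sigma_{k})$ be a sequence in $H$ which converges to some $\sigma\in\PSLR$. For all $z\in\D$,
$$\Psi(\sigma_{k})^{\pm1}u(z)=u(\sigma_{k}^{\pm1}z)\longrightarrow u(\sigma^{\pm1}z).$$
By (\ref{norm}), the operators $\Psi(\sigma_{k})^{\pm1}$ are therefore uniformly bounded. They converge on $u(\D)$, which spans a dense subspace, so they converge pointwise on $\Hil$. The two limits are mutually inverse isometries of $\HH$. Hence $\sigma\in H$ and $\Psi(\sigma_{k})\to\Psi(\sigma)$. This shows that $H=\PSLR$ and that $\Psi$ is continuous, and completes the proof of Theorem~\ref{thm}.\hfill$\Box$

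\section{Two lemmas in one complex variable}\label{section-lemmas}

Both proofs are classical. For the first, compare \cite[Chapter 2]{ms}; a version of the contraction argument in H\"{o}lder spaces, with parameters, also appears in \cite[\S 6]{dp}.

\medskip
\noindent{\it Proof of Lemma~\ref{carleman}.} By connectedness, it is enough to work on a disc $D$ of radius $r$ on which $\|\alpha_{\overline{z}}\|\le C\|\alpha\|$ and $4rC\le 1/3$. If $\alpha(z)\neq0$, let $P(z)$ be the operator which sends $\alpha(z)$ to $\alpha_{\overline{z}}(z)$ and vanishes on $\alpha(z)^{\perp}$. Otherwise let $P(z)=0$. Then $\alpha_{\overline{z}}=P\alpha$ and $\|P\|\le C$. The map $P$ is Bochner measurable, being continuous on an open set and zero outside it.

For a bounded measurable operator-valued map $Q$ on $D$, the Cauchy transform
$$TQ(z)=\frac{1}{\pi}\int_{D}\frac{Q(\zeta)}{z-\zeta}\,d{\rm area}(\zeta)$$
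is continuous, is bounded by $4r\sup\|Q\|$, and satisfies $(TQ)_{\overline{z}}=Q$ as a distribution. So $M\mapsto{\rm Id}-T(MP)$ is a contraction of ratio $1/3$ on the space of bounded continuous operator-valued maps on $D$. Its fixed point $M$ satisfies $M_{\overline{z}}=-MP$ and $\|M-{\rm Id}\|\le1/2$. Hence $(M\alpha)_{\overline{z}}=0$, and $M\alpha$ is holomorphic by Weyl's lemma. It has the same zeros as $\alpha$, since $M$ is invertible.\hfill$\Box$

\medskip
\noindent{\it Proof of Lemma~\ref{picard}.} The hyperbolic length of the circle $|z|=r$ in $\D-\{0\}$ tends to $0$ with $r$. By the Schwarz--Pick lemma, so does the length of its image in $R$. The corresponding deck transformation $\sigma$ of $\D\to R$ is therefore trivial or parabolic. Our map lifts to $\D/\langle\sigma\rangle$, which is isomorphic to $\D$ in the first case and to $\D-\{0\}$ in the second. The lift is a bounded function, so it extends to a holomorphic map $\D\to\D$. It remains to note that, in the second case, the covering $\D-\{0\}\to R$ extends to a holomorphic map $\D\to\widehat{R}$, which sends $0$ to the cusp of $\sigma$.\hfill$\Box$

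\end{document}
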